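# Measuring Independence in a Stream by Iterated Quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Ostrovsky proved that, for constant $k$, one pass and polylogarithmic memory suffice to estimate, within a factor $1\pm\varepsilon$, the statistical distance between the joint distribution of a stream of $k$-tuples and the product of its marginals. We give a short, self-contained proof. The algorithm multiplies the difference tensor by a random matrix along each axis, takes absolute values, and then takes a fixed quantile along each axis. The analysis uses only the triangle inequality, pairwise independence and the Chernoff bound. The memory bound also improves on the earlier ones.

## 1. Introduction

A stream consists of $m\ge1$ tuples from $[n]^k$, where $n,k\ge2$. Let $P(x)$ be the fraction of tuples equal to $x$, and let $P_1,\dots,P_k$ be the marginals of $P$. We want to estimate

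$$
\Delta=\tfrac12\|A\|_1,\qquad\text{where}\quad A(x)=P(x)-\prod_{j=1}^kP_j(x_j)\quad (x\in[n]^k).
$$

Here $\|\cdot\|_1$ is the sum of the absolute values of the entries. Logarithms are to base 2.

### Previous results

- Indyk and McGregor [IM08] posed the problem and gave an $O(\log n)$-approximation for $k=2$.
- Braverman and Ostrovsky [BO10] gave, for every constant $k$, a one-pass $(1\pm\varepsilon)$-approximation with failure probability $\delta$ and memory $O\big((\varepsilon^{-1}\log(nm/\delta))^{(30+k)^k}\big)$. Their proof combines products of truncated Cauchy variables, "certifying tournaments" that detect heavy slices, and a version of the Indyk–Woodruff level-set method [IW05].
- Braverman, Roytman and Vorsanger [BRV15] obtained memory $O(\varepsilon^{-7}\log^{12}n\,\log^2(nm/\varepsilon))$ for $k=2$. They combine a heavy-row algorithm with recursive sketches, and use the sketches of [Ind06] and [IM08] as black boxes.
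- Li, Woodruff and Yasuda [LWY21] obtained $2^{O(k^2)}(k\varepsilon^{-1}\log n)^{O(k)}$ bits, for $m=\mathrm{poly}(n^k)$ and constant $\delta$. This is the best bound we know of for general $k$. They use a tensor product of Indyk–Woodruff sketches, based on subsampling and level sets, and decode it one axis at a time.

### What is new

**Theorem.** For all $n,k\ge2$ and $\varepsilon,\delta\in(0,1)$, there is a one-pass algorithm whose output lies in $[(1-\varepsilon)\Delta,(1+\varepsilon)\Delta]$ with probability at least $1-\delta$. It uses

$$
O\Big(R^k\cdot k\log\frac{knm}{\varepsilon}\cdot\log\frac2\delta\Big)
$$

bits of memory, including all its random bits, where

$$
R=O\Big(\frac{k^4L^2}{\varepsilon^3}\log\frac{kL}{\varepsilon}\Big),\qquad L=O\Big(\log\frac{kn}{\varepsilon}\Big).
$$

The implied constants are absolute.

This contains the main theorem of [BO10]. Indeed, for constant $k$ and $\Lambda=\varepsilon^{-1}\log(nm/\delta)$ we have $R=O(\Lambda^6)$. So the memory is $O(\Lambda^{6k+2})$, and $6k+2\le(30+k)^k$. The theorem also removes the factor $2^{O(k^2)}$ from the bound of [LWY21], and improves that of [BRV15] for $k=2$.

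The main contribution is the proof. The three earlier $(1\pm\varepsilon)$-algorithms all isolate heavy slices of $A$ at many sampling rates and then reassemble the norm. We replace this with one tail estimate. For suitable random coefficients $a(i)$, vectors $v_i$ in *any* normed space, and $t$ in a suitable range,

$$
\Pr\Big[\big\|\textstyle\sum_i a(i)v_i\big\|\ge t\Big]\approx\frac{\sum_i\|v_i\|}{t}.
$$

So a high quantile of the norm of a random combination reveals the sum of the norms. When the $v_i$ are the slices of a tensor, this removes one axis. The proof needs no heavy hitters, subsampling, level sets, preliminary rough estimate, stable distributions or pseudorandom generator. All arithmetic is exact.

### Sources of the ideas

Sketching the marginals separately and multiplying the sketches is from [IM08]. Working one axis at a time is from [BO10, LWY21]. Reading a norm from an order statistic of a sketch is from [Ind06].

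Pairwise independent weights with tails of order $1/t$ come from the precision sampling of Andoni, Krauthgamer and Onak [AKO11], a relative of priority sampling [DLT07]. They used it to simplify other applications of [IW05], including cascaded norms. Sums of norms had been sketched earlier in [ADIW09]. The algorithms of [AKO11] estimate each weighted item from hash tables and pass these estimates, with a scale parameter, to a reconstruction procedure. We never estimate an individual item.

Our weights have the St. Petersburg distribution and are generated from a hash value as in [FM85]. Lemma 1 is a quantitative form of the classical "one big jump" principle for heavy-tailed sums.

The only result we use without proof is the **Chernoff bound**: if $X$ is binomial with mean $\mu$ and $0<t\le\mu$, then $\Pr[|X-\mu|\ge t]\le2e^{-t^2/(3\mu)}$.

## 2. The tail estimate

Fix an integer $L$ with $2^L>n$, and view each $i\in[n]$ as an element of $\mathbb F_2^L$. Let $h(i)=Gi+b$, where $G\in\mathbb F_2^{L\times L}$ and $b\in\mathbb F_2^L$ are uniform and independent. The values $h(i)$ are uniform and pairwise independent.

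Put $w(i)=2^g$ if the first 1 in $h(i)$ is at position $g\in[L]$, and put $w(i)=0$ if $h(i)=0$. The $w(i)$ are pairwise independent, and

$$
\Pr[w(i)=2^g]=2^{-g}\quad(1\le g\le L),\qquad \mathbb E\,w(i)=L.
$$

Independently, draw one number $\theta$ uniformly from $\{1+u2^{-L}:u=1,\dots,2^L\}$. We call the vector $a$ with entries $a(i)=w(i)/\theta$ a **random row**. It is stored in $O(L^2)$ bits.

**Lemma 1.** Let $v_1,\dots,v_n$ be vectors in a real normed space with $\sigma:=\sum_i\|v_i\|\le1$. For a random row $a$,

$$
\Big|\Pr\Big[\big\|\textstyle\sum_ia(i)v_i\big\|\ge1\Big]-\sigma\Big|\le2L^2\sigma^2+(n+1)2^{-L}.
$$

*Proof.* For $x\ge0$ let $\varphi(x)=\min(x,2)-\min(x,1)$. This is the distribution function of the uniform law on $[1,2]$. It is 1-Lipschitz and vanishes on $[0,1]$.

Put $z_i=w(i)v_i$ and $Z=\sum_iz_i$. The event in the lemma is $\theta\le\|Z\|$. Since $\Pr[\theta\le x]$ is within $2^{-L}$ of $\varphi(x)$ for every $x\ge 0$,

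$$
\big|\Pr[\theta\le\|Z\|]-\mathbb E\,\varphi(\|Z\|)\big|\le2^{-L}.\tag{1}
$$

*The function $\varphi(\|\cdot\|)$ is nearly additive.* For any two vectors $y,z$,

$$
\big|\varphi(\|y+z\|)-\varphi(\|y\|)-\varphi(\|z\|)\big|\le4\|y\|\,\|z\|.
$$

To see this, assume $\|y\|\ge\|z\|$. If $\|y\|\le\frac12$, all three terms on the left vanish. Otherwise, the Lipschitz property bounds the left side by $2\|z\|\le4\|y\|\|z\|$.

Adding the $z_i$ one at a time and using the triangle inequality gives

$$
\Big|\varphi(\|Z\|)-\sum_i\varphi(\|z_i\|)\Big|\le4\sum_{i<j}\|z_i\|\|z_j\|.
$$

By pairwise independence, $\mathbb E\big[\|z_i\|\|z_j\|\big]=L^2\|v_i\|\|v_j\|$ for $i\ne j$. Hence

$$
\Big|\mathbb E\,\varphi(\|Z\|)-\sum_i\mathbb E\,\varphi(\|z_i\|)\Big|\le2L^2\sigma^2.\tag{2}
$$

*Each term telescopes.* With $x=\|v_i\|\le1$,

$$
\mathbb E\,\varphi(\|z_i\|)=\sum_{g=1}^L2^{-g}\varphi(2^gx)=\sum_{g=1}^L\big(\min(x,2^{1-g})-\min(x,2^{-g})\big)=x-\min(x,2^{-L}).
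$$

So $\sum_i\mathbb E\,\varphi(\|z_i\|)$ is within $n2^{-L}$ of $\sigma$. Together with (1) and (2), this proves the lemma. ∎

## 3. A quantile estimates the sum of the norms

We now fix the parameters:

$$
\gamma=\frac1{\lceil2k/\varepsilon\rceil},\qquad
L=\Big\lceil10\log\frac n\gamma\Big\rceil,\qquad
B=\frac{64L^2}{\gamma},\qquad
s=\frac{144k\lceil\log B\rceil}{\gamma^2},\qquad
R=sB.
$$

Then $B,s,R$ are integers, and $L$ and $R$ have the sizes stated in the theorem. We will use

$$
\gamma\le\tfrac14,\qquad (n+1)2^{-L}\le\frac{\gamma}{8B},\qquad R\le B^5.\tag{3}
$$

For the second inequality, note that $n/\gamma\ge8$ and $L\ge30$, and multiply $2^{L/2}\ge L^2$ by $2^{L/2}\ge(n/\gamma)^5\ge512(n+1)/\gamma^2$. The third holds because each of $144k$, $\lceil\log B\rceil$ and $1/\gamma$ is at most $B$.

For $y_1,\dots,y_R\ge0$, define

$$
Q(y_1,\dots,y_R)=\frac1B\cdot\big(\text{the $s$-th largest of }y_1,\dots,y_R\big).
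$$

The function $Q$ is nondecreasing in each argument, and it is homogeneous: $Q(cy)=cQ(y)$ for $c\ge0$.

**Lemma 2.** Let $v_1,\dots,v_n$ be any vectors in a real normed space, and let $S=\sum_i\|v_i\|$. Let $a_1,\dots,a_R$ be independent random rows, and put $y_r=\|\sum_ia_r(i)v_i\|$. With probability at least $1-4B^{-6k}$,

$$
(1-\gamma)S\le Q(y_1,\dots,y_R)\le(1+\gamma)S.
$$

*Proof.* If $S=0$, every $y_r$ is zero. So assume $S>0$. For $c\in\{1-\gamma,1+\gamma\}$, let $X_c$ be the number of $r$ with $y_r\ge cBS$. This variable is binomial; call its mean $\mu_c$.

Apply Lemma 1 to the vectors $v_i/(cBS)$, for which $\sigma=1/(cB)\le2/B$. By (3),

$$
\Big|\mu_c-\frac sc\Big|\le R\Big(\frac{8L^2}{B^2}+\frac\gamma{8B}\Big)=\frac{\gamma s}4.
$$

Since $\frac45\le\frac1{1+\gamma}\le1-\frac{3\gamma}4$ and $1+\gamma\le\frac1{1-\gamma}\le\frac43$, it follows that

$$
\frac s2\le\mu_{1+\gamma}\le s-\frac{\gamma s}2,\qquad s+\frac{\gamma s}2\le\mu_{1-\gamma}\le2s.
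$$

Apply the Chernoff bound to both variables with $t=\gamma s/2$. Except with probability at most $4e^{-\gamma^2s/24}\le4B^{-6k}$, we get $X_{1+\gamma}<s<X_{1-\gamma}$. In that case the $s$-th largest $y_r$ lies between $(1-\gamma)BS$ and $(1+\gamma)BS$. ∎

## 4. Proof of the theorem

### The algorithm

1. **Before the stream.** Draw independent random rows $a_{j,r}=w_{j,r}/\theta_{j,r}$ for $j\in[k]$ and $r\in[R]$.

2. **During the stream.** Count the tuples. Also maintain the following integer sums over the tuples $x$ seen so far, with multiplicity:
$$
J_\rho=\sum_{x}\prod_{j=1}^kw_{j,r_j}(x_j)\quad\text{for }\rho=(r_1,\dots,r_k)\in[R]^k,
$$
$$
M_{j,r}=\sum_xw_{j,r}(x_j)\quad\text{for }j\in[k],\ r\in[R].
$$

3. **After the stream.** For $\rho\in[R]^k$, set
$$
E_\rho=\frac1{\prod_j\theta_{j,r_j}}\,\bigg|\frac{J_\rho}m-\prod_{j=1}^k\frac{M_{j,r_j}}m\bigg|.
$$
For strings $\rho$ over $[R]$ of length $k-1,k-2,\dots,0$ in turn, set
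$$
E_\rho=Q(E_{\rho1},\dots,E_{\rho R}),
$$
where $\rho r$ denotes $\rho$ followed by $r$. Output $E_\emptyset/2$.

### Correctness

For a tensor $T$, let $T[i]$ be the slice obtained by fixing its first index to $i$. Then $\|T\|_1=\sum_i\|T[i]\|_1$.

For each string $\rho$ of length $|\rho|\le k$, define a tensor $A_\rho$ with $k-|\rho|$ axes by

$$
A_\emptyset=A,\qquad A_{\rho r}=\sum_{i=1}^na_{|\rho|+1,\,r}(i)\,A_\rho[i].
$$

When $|\rho|=k$, this is the number

$$
A_\rho=\sum_{x\in[n]^k}P(x)\prod_{j=1}^ka_{j,r_j}(x_j)-\prod_{j=1}^k\sum_{i=1}^nP_j(i)\,a_{j,r_j}(i),
$$

so $E_\rho=|A_\rho|$.

Now fix $\rho$ with $|\rho|=j<k$. The tensor $A_\rho$ depends only on the rows for the first $j$ axes, so it is independent of $a_{j+1,1},\dots,a_{j+1,R}$. Condition on $A_\rho$ and apply Lemma 2 to its slices. Except with probability at most $4B^{-6k}$,

$$
(1-\gamma)\|A_\rho\|_1\le Q\big(\|A_{\rho1}\|_1,\dots,\|A_{\rho R}\|_1\big)\le(1+\gamma)\|A_\rho\|_1.\tag{4}
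$$

There are at most $R^k\le B^{5k}$ such strings. By the union bound, (4) holds for all of them with probability at least $1-4B^{-k}\ge3/4$. Assume that it does. We claim that for every $\rho$,

$$
(1-\gamma)^{k-|\rho|}\|A_\rho\|_1\le E_\rho\le(1+\gamma)^{k-|\rho|}\|A_\rho\|_1.\tag{5}
$$

For $|\rho|=k$ this is an equality. Suppose (5) holds for $\rho1,\dots,\rho R$. Since $Q$ is monotone and homogeneous, $E_\rho$ lies between $(1-\gamma)^{k-|\rho|-1}$ and $(1+\gamma)^{k-|\rho|-1}$ times the middle term of (4). So (5) holds for $\rho$, and the claim follows by induction.

Because $k\gamma\le\varepsilon/2$, we have $(1-\gamma)^k\ge1-\varepsilon$ and $(1+\gamma)^k\le e^{\varepsilon/2}\le1+\varepsilon$. Taking $\rho=\emptyset$ in (5) shows that the output lies in $[(1-\varepsilon)\Delta,(1+\varepsilon)\Delta]$.

Thus one copy of the algorithm succeeds with probability at least $3/4$. Run $O(\log(2/\delta))$ independent copies in the same pass and output their median. By the Chernoff bound, this fails with probability at most $\delta$.

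### Memory

In one copy, the random rows take $O(kRL^2)$ bits. This is $O(kR^k)$, since $L^2\le R$ and $k\ge2$.

There are $R^k+kR+1=O(R^k)$ counters, each a nonnegative integer at most $m2^{kL}$. For $|\rho|=k$, the value $E_\rho$ is a ratio of integers with $O(k(L+\log m))$ bits. Every other $E_\rho$ is one of these values divided by $B^{k-|\rho|}$, and $B\le2^L$ by (3).

One copy therefore runs in exact arithmetic within $O\big(R^k\cdot k(L+\log m)\big)$ bits. Multiplying by the number of copies gives the stated bound. ∎
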